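# Moving defects in the wings of a harmonic trap: The localization border is not set by the local field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the disorder-free Heisenberg chain in a harmonic trap of curvature $A$ suggest many-body localization wherever the local field $Al$ exceeds a fixed threshold. We prove that no such threshold exists. In a weak trap, on the time scale $A^5l^4$, the border lies at $l\sim A^{-3}$ rather than $A^{-1}$. Beyond it every spin is frozen in every state, while inside it a defect performs Bloch oscillations of large amplitude. The border also diverges as $A\to1/3$. At $A=1/3$ a domain wall moves ballistically at arbitrarily large distances from the center, which excludes a logarithmic light cone. For all $A\le0.4$ outside an explicit finite set, spins stay frozen for times of order $l^5$.

---

Interacting systems are generally expected to forget their initial state. Many-body localization (MBL) is the best known exception, and a strong tilt produces similar behavior without disorder [1,2]. Chanda, Yao and Zakrzewski [3] found numerically that a harmonic trap alone appears to do the same, with localized wings surrounding an extended center. They placed the border where the local field $F=Al$ reaches $F_c\approx2$, and concluded that a sufficiently long chain has localized regions at any curvature. Later simulations [4] and a trapped-ion experiment [5] supported the local-field picture.

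The usual explanation is that a strong field conserves the dipole moment, while curvature detunes the remaining pair hopping, whose amplitude is of order $F^{-2}$ [6–8]. That comparison already suggests a threshold $F\sim A^{-1/2}$, beyond which the quadrupole moment is also approximately conserved [7,9]. Rigorous results concern the linear potential at fixed particle number [10], or transport enforced by a discrete symmetry at infinite time [11]. Resonances at commensurate interaction and tilt are also known [12,13]. Those studied below involve the curvature, and can survive as $F\to\infty$.

We consider the clean model of Ref. [3],

$$
H=\sum_{j=-L/2}^{L/2-1}\vec S_j\cdot\vec S_{j+1}+\frac A2\sum_{j=-L/2}^{L/2}j^2S^z_j ,\qquad 0<A\le\tfrac25 . \tag{1}
$$

Fix a site $l$ with $A^{-2}\le l\le L/4$, and put

$$
F=Al,\qquad \tau=AF^4 .
$$

The symbols $C,c,F_0,d_0,p_0$ denote positive constants independent of $A$, $l$ and $L$. All results are analytic, and the proofs are in the Supplementary material.

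***Frozen spins.—*** Let $\gamma$ be the distance from $A$ to the set

$$
\mathcal E=\left\{0,\tfrac1{24},\tfrac1{22},\tfrac1{20},\tfrac1{12},\tfrac1{11},\tfrac1{10},\tfrac16,\tfrac14,\tfrac13,\tfrac12\right\},
$$

and define $l_c=1/(\gamma A^2)$. For $A\le1/48$ this is $l_c=A^{-3}$.

**Theorem 1.** *For all $t$,*

$$
\|S^z_l(t)-S^z_l\|\le C\left(\frac1F+\frac{|t|}\tau\right). \tag{2}
$$

*If $A\notin\mathcal E$, then also*

$$
\|S^z_l(t)-S^z_l\|\le C\,\frac{l_c}{l}\left(1+\frac{|t|}\tau\right). \tag{3}
$$

These are operator norms, so the state is arbitrary and may include a thermal center. At fixed $A\notin\mathcal E$, Eq. (3) gives a memory time at least of order $l^5$. This covers the values $A=0.2$ and $0.4$ simulated in Ref. [3].

***Moving defects.—*** Call an up spin a particle. We specify a configuration by the numbers of empty sites between consecutive particles, with powers denoting repetition. Consider two families:

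$$
\begin{aligned}
\text{defect:}\quad&|k\rangle=(0,2)^{p+k}\,(1,0,1)\,(2,0)^{p-k},\\
\text{wall:}\quad&|k\rangle=(1,3,0)^{p+k}\,(1,2,2,1)\,(0,3,1)^{p-k}.
\end{aligned} \tag{4}
$$

The outermost particles are fixed, and the rest of the chain is empty. The first family is a defect in the density wave $\dots11001100\dots$, with its central pair at sites $l+4k$ and $l+4k+1$. The second is a wall between a period-seven density wave and its mirror image, with its central particle at $l+7k$. Their hopping amplitudes $g$ and energy steps $\delta$ are:

| family | range of $A$ | $g$ | $\delta$ |
|---|---|---|---|
| defect | $A\le1/10$ | $1/[32(1+2A)\tau]$ | $-12A/F^3$ |
| wall | $\lvert A-1/3\rvert\le1/100$ | $-1/[32(1-2A)\tau]$ | $(1-3A)/F^3$ |

Put $\xi=4|g/\delta|$, with $\xi=\infty$ if $\delta=0$.

**Theorem 2.** *Take either family in its range of $A$. Let $F\ge F_0$, let $n$ be an integer with $1\le n\le\min(\sqrt F,8\xi)$, and set $p=n+p_0$. For $|t|\le n/(8|g|)$ there are phases $\theta_k(t)$ such that*

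$$
\Big\|e^{-iHt}|0\rangle-\sum_{|k|\le n}e^{i\theta_k}\mathcal J_k(x)|k\rangle\Big\|\le C\left(\frac{n^2}F+ne^{-n}\right). \tag{5}
$$

*Here $\mathcal J_k$ is the Bessel function and $x=(4g/\delta)\sin(\delta t/2)$, read as $2gt$ when $\delta=0$.*

Each object therefore moves like one particle in a tilted lattice, with Bloch amplitude

$$
\xi_{\rm defect}=\frac1{96(1+2A)A^3l},\qquad
\xi_{\rm wall}=\frac1{24(1-2A)\,|A-\frac13|\,A^2l}. \tag{6}
$$

This motion carries information.

**Corollary.** *Let $A$ lie in either range, and let $d$ be an integer with $d_0\le d\le\min(\xi,c\sqrt F)$. There are a unitary $B$ on sites $l-1,\dots,l+2$, a projector $\Pi$ on sites $l+d,\dots,l+60d$, and a time $t\le40\,d\,\tau$ such that*

$$
\|[\Pi(t),B]\|\ge\tfrac1{10}. \tag{7}
$$

***The localization border.—*** For $A\le1/48$, and for $|A-1/3|\le1/100$, Eq. (6) gives $\xi\asymp l_c/l$, so the two theorems match. For $l\gg l_c$, no spin changes appreciably within any fixed multiple of $\tau$. For $l\ll l_c$ and large $F$, signals cross many sites on that time scale. The border on the scale $\tau$ is thus at

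$$
l_c\asymp A^{-3}\quad(A\to0),\qquad l_c\asymp|A-\tfrac13|^{-1}\quad(A\to\tfrac13). \tag{8}
$$

The local field there is $A^{-2}$ in a weak trap, far above both a constant and the pair-hopping estimate $A^{-1/2}$.

At $A=1/3$ there is no border. At every large $l$, the wall spreads ballistically over a distance of order $\sqrt l$ in a time of order $l^{9/2}$. Exponentially localized integrals of motion imply a logarithmic light cone [14]: commutators at distance $d$ are bounded by $e^{-d/\zeta}$ times a polynomial in the time and the support sizes. Equation (7) violates every such bound, for any fixed $\zeta$, even with an extra polynomial factor in $l$. The wings are therefore not many-body localized at this curvature.

The mechanism is the move

$$
10010110\ \longleftrightarrow\ 01101001, \tag{9}
$$

which conserves charge, dipole and quadrupole. In both families each move enables the next. Each move also maps the surrounding configuration to its mirror image, so the even orders in $1/F$ cancel from its energy cost. The remaining cost $\delta$ is of order $F^{-3}$ and vanishes for the wall at $A=1/3$. The next term is of order $F^{-5}$, smaller than the amplitude $g$.

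***Conclusions.—*** The local field does not determine localization in a harmonic trap. On the time scale $\tau$ the border obeys Eq. (8), and requiring localization for longer times can only move it outward. This does not contradict the Néel memory seen in Ref. [3], since the moving states have other backgrounds and other curvatures. Theorem 1 is a finite-time statement. Whether the far wings remain localized forever at a typical curvature is not settled here, and we have not treated spinful fermions.

## Supplementary material

### Effective Hamiltonian

We use local Schrieffer–Wolff rotations [15]. The first is the Wannier–Stark rotation, whose use in deriving pair hopping is known [16].

In fermionic variables $n_j=S_j^z+\frac12$. Up to a constant, a multiple of the particle number, and fields on the two end sites,

$$
H=H_0+T,\qquad H_0=AM+K,\qquad T=\sum_b(h_b+h_b^\dagger),
$$

where $M=\frac12\sum_jj^2n_j$, $K=\sum_jn_jn_{j+1}$ and $h_b=\frac12c^\dagger_{b+1}c_b$. Define

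$$
F_b=A(b+\tfrac12),\qquad e_b=n_{b+1}-n_b,\qquad m_b=n_{b+2}-n_{b-1}.
$$

Then $[H_0,h_b]=(F_b+m_b)h_b$ and $[h_b,h_b^\dagger]=e_b/4$.

Put $u=1/F$, so that $u\le A$. Assume $F\ge F_0$, since Theorem 1 is otherwise trivial. We work in a window $\Lambda=[l-w,l+w]$, where $w\le l/2$ exceeds a fixed constant.

For operators, $O(x)$ means a sum over positions in $\Lambda$ of number-conserving terms of bounded range, each of norm at most $Cx$. The commutator of $O(x)$ with $O(y)$ is $O(xy)$. The symbol $\Delta$ denotes the change of a quantity under a move. For a move on a block of sites, $\nu_i$ and $\nu_i'$ are the occupations at distance $i$ to the left and right of the block.

**Lemma 1.** *There is a unitary $\mathcal U$ with $\|\mathcal U-1\|\le Cwu$ such that*

$$
\mathcal UH\mathcal U^\dagger=H_0+Z+Z_4+W+H_{\rm out}+R,\qquad
Z=\frac14\sum_{b\in\Lambda}\frac{e_b}{F_b+m_b}. \tag{S1}
$$

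*Here $\|R\|\le Cwu^5/A$. The operator $H_{\rm out}$ conserves particle number and acts trivially on $\Lambda$, except within a bounded distance of its ends. The diagonal operator $Z_4$ and the off-diagonal operator $W$ are $O(u^4/A)$. Every move in $W$ has $|\Delta H_0|<A/2$ and is one of the following, or its reverse:*

1. *$10x01\to01x10$, with $\Delta M=-3$ and $\Delta K=2x-\nu_1-\nu_1'$.*
2. *$1x00y1\to0x11y0$, with $\Delta M=-6$ and $\Delta K=1-\nu_1-\nu_1'$.*
3. *Two pair hops $1001\to0110$, with $\Delta M=-4$.*
4. *One of the following, with $\nu_1=\nu_1'$ and $\Delta M=\Delta K=0$:*

$$
\alpha:1000110\to0110001,\qquad
\bar\alpha:0111001\to1001110,\qquad
\beta:10010110\to01101001 .
$$

*The amplitude of $\beta$, with $\nu=\nu_1$, is*

$$
-\frac1{16F_c^4\,(1-\nu-2A)(\nu+2A)}+O(u^5/A), \tag{S2}
$$

*where $F_c$ now denotes the local field at the midpoint of the block.*

*Proof.* If every move in a Hermitian operator $X$ changes $H_0$, define

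$$
\langle\sigma'|\Gamma(X)|\sigma\rangle=\frac{\langle\sigma'|X|\sigma\rangle}{H_0(\sigma')-H_0(\sigma)} .
$$

This operator is anti-Hermitian, has bounded range, and satisfies $[\Gamma(X),H_0]=-X$.

Each generator $G$ below is $O(u)$ or smaller, is supported in $\Lambda$, and has $[G,H_0]=O(1)$. Expanding $e^G(\cdot)e^{-G}$ to sixth order thus gives terms of bounded range and a Taylor remainder of norm at most $Cwu^6$. Terms outside $\Lambda$, or affected by its ends, go into $H_{\rm out}$, as do the two end fields. The remainder and all other terms of size $O(u^5/A)$ go into $R$, whose norm later rotations preserve. We display only what is left.

*Step 1.* Take $G=\sum_b(h_b-h_b^\dagger)/F_b$, so that $[G,AM]=-T$ in $\Lambda$. The rotated Hamiltonian is $H_0+Q_1+Q_2+Q_3+Q_4$, where

$$
Q_j=\frac{{\rm ad}_G^jK+(j-1)\,{\rm ad}_G^{j-1}T}{j!}.
$$

The diagonal part of $[G,T]$ is $\sum_be_b/(2F_b)$, which is $O(u^2)$ after summation by parts. Its off-diagonal part is second-neighbor hopping with coefficient proportional to $1/F_b-1/F_{b+1}$, also $O(u^2)$. Hence $Q_j=O(u^j)$. Each term of $Q_j$ contains $j$ hops, so odd orders change the dipole moment.

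We have $Q_1=-\sum_bm_b(h_b+h_b^\dagger)/F_b$. The dipole-conserving part of $Q_2$ is

$$
\sum_b\left[\frac{e_b}{4F_b}-\frac{e_bm_b}{4F_b^2}-\frac{h_bh_{b+2}^\dagger+{\rm h.c.}}{F_bF_{b+2}}\right]. \tag{S3}
$$

*Step 2.* A local move that changes the dipole moment has $|\Delta H_0|\ge cF$. Rotate with $\Gamma(Q_1)=O(u^2)$. This replaces $Q_1$ by $\frac12[\Gamma(Q_1),Q_1]+[\Gamma(Q_1),Q_2]$, and the last term has an odd number of hops. All dipole-changing terms are now $O(u^2)$. Remove them with a generator $O(u^3)$, which creates only $O(u^5)$ terms.

The diagonal part of $\frac12[\Gamma(Q_1),Q_1]$ is $\sum_be_bm_b^2/[4F_b^2(F_b+m_b)]$. Added to the diagonal part of (S3), it gives exactly $Z$, which is $O(u^2)$ away from the ends of $\Lambda$.

The terms of $Q_1$ commute when their bonds are three or more apart, and opposite hops on adjacent bonds have zero product. The only remaining move of order $u^2$ or $u^3$ is therefore the pair hop $1001\leftrightarrow0110$. Call this part $Y$. Its amplitude is $-1/(4F_bF_{b+2})+O(u^3)$. What remains is $H_0+Z+Y$ and the dipole-conserving part of $Q_4$.

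*Step 3.* The move $1001\to0110$ has

$$
\Delta H_0=1-\nu_1-\nu_1'-2A, \tag{S4}
$$

whose modulus is at least $A/2$. Rotating with $\Gamma(Y)=O(u^2/A)$ replaces $Y$ by $\frac12[\Gamma(Y),Y]+[\Gamma(Y),Z]$. Both terms are $O(u^4/A)$. The error is $O(u^6/A^2)$, hence $O(u^5/A)$. Define $Z_4$ as the diagonal part of $Q_4+\frac12[\Gamma(Y),Y]$.

*Step 4.* Remove all remaining moves with $|\Delta H_0|\ge A/2$, including single pair hops. The generator is $O(u^4/A^2)$, and the error is again $O(u^6/A^2)$. Call the surviving off-diagonal part $W$. The norms of all the generators sum to at most $Cwu$.

*The moves in $W$.* Since $G$ is quadratic in fermions, $Q_4$ contains only one-body and two-body terms. A nontrivial dipole-conserving two-body move contracts a pair from separation $r+2s$ to separation $r$, or reverses this. Each commutator with $G$ shifts one fermion index by one site. Starting from $c_j^\dagger c_{j+1}^\dagger c_{j+1}c_j$, the move thus needs at least $(r+2s-1)+(r-1)$ commutators. Four commutators allow $(s,r)=(1,1),(1,2),(2,1)$. These are the pair hop and moves 1 and 2.

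The operator $[\Gamma(Y),Y]$ contains two pair hops. Equal directions give move 3. For opposite directions, consider the offset of the two blocks.

- At offset five or more the terms commute, and at offset zero they are diagonal.
- At offset four we get $\beta$.
- At offsets one to three, the second hop needs the same word that the first produced. The words $0110$ and $1001$ overlap themselves only at offset three, giving $\alpha$ and $\bar\alpha$.

These three moves have $\Delta M=0$ and $|\Delta K|=|\nu_1-\nu_1'|$, so they survive Step 4 exactly when $\nu_1=\nu_1'$.

Finally, $\beta$ displaces four particles, so $Q_4$ does not contribute to it. It has two intermediate states, according to which half of the block hops first. By (S4) their energies, relative to the initial state, are $1-\nu-2A$ and $\nu+2A$. Its leading amplitude is therefore

$$
-\frac1{16F_c^4}\left(\frac1{1-\nu-2A}+\frac1{\nu+2A}\right),
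$$

which is (S2). ∎

### Energy cost of the moves

**Lemma 2.** *Consider a move of type 4.*

*(a) If $\nu_2\ne\nu_2'$, then $|\Delta Z|=1/(2F_c^2)+O(u^3)$.*

*(b) If $\nu_2=\nu_2'$, then*

$$
\Delta Z=\frac{A\,\Delta P-\Delta\chi/2}{F_c^3}+O(u^4), \tag{S5}
$$

*where the integers $\Delta P,\Delta\chi$, given below, satisfy $|\Delta P|\in\{2,3,10,11,12\}$ and $|\Delta\chi|\le2$.*

*(c) Suppose that, within a sufficiently large fixed distance of the block's midpoint, the final configuration is the mirror image of the initial one. Then the error in (S5) is $O(u^5)$, and $\Delta Z_4=O(u^5/A)$.*

*Proof.* Write $F_b+m_b=F_c+x_b$. Only boundedly many terms of $Z$ change, and in those $x_b$ is bounded. Since $\Delta\sum_be_b=0$,

$$
\Delta Z=-\frac{\Delta\sum_be_bx_b}{4F_c^2}+\frac{\Delta\sum_be_bx_b^2}{4F_c^3}+O(u^4).
$$

The sums $\sum_bb\,e_b$ and $\sum_bb^2e_b$ do not change, because charge and dipole are conserved. Up to end terms that the move does not affect,

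$$
\sum_be_bm_b=2(K-K_2),\qquad\sum_b(b+\tfrac12)e_bm_b=2P,\qquad\sum_be_bm_b^2=-2\chi .
$$

Here

$$
K_2=\sum_jn_jn_{j+2},\qquad P=\sum_j\left[(j+\tfrac12)n_jn_{j+1}-(j+1)n_jn_{j+2}\right],
$$

and $\chi$ is the number of occurrences of $1011$ minus that of $1101$.

For $\alpha$ and $\beta$, counting pairs gives $\Delta K_2=\nu_2'-\nu_2$, which proves (a). When $\nu_2=\nu_2'$, the identities give (S5), and counting gives

| move | $\Delta P$ | $\Delta\chi$ |
|---|---|---|
| $\alpha$ | $-3+13\nu_1-8\nu_2$ | $\kappa$ |
| $\beta$ | $-3+15\nu_1-9\nu_2$ | $\kappa-2$ |

with $\kappa=2\nu_1(1-\nu_2)-(\nu_3+\nu_3')(\nu_1-\nu_2)\in\{0,1,2\}$. Exchanging particles and holes turns $\alpha$ into $\bar\alpha$ and reverses the signs of $e_b$ and $m_b$. The same sets of absolute values thus occur for $\bar\alpha$. This proves (b).

For (c), delete all particles beyond the stated distance, which leaves both energy differences unchanged. Reflection sends $(e_b,x_b)$ to $(-e_b,-x_b)$. Hence $\Delta Z$ is an odd function of $F_c$, and its fourth-order term vanishes.

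In $Z_4$, replace every $F_b$ near the block by $F_c$ and keep the leading order, at a cost $O(u^5/A)$. The resulting function of the configuration is reflection invariant, term by term:

- Reflection fixes $K$ and sends the uniform-field generator $G$ to $-G$, so it fixes ${\rm ad}_G^4K$.
- The one-body diagonal part is a multiple of the particle number.
- The diagonal part of $[\Gamma(Y),Y]$ is invariant because (S4) is symmetric in $\nu_1,\nu_1'$.

Its values on the two configurations therefore agree. ∎

### Frozen spins: proof of Theorem 1

We construct a dressed spin that almost commutes with $H$, as in the theory of prethermalization [17]. For any operator $\hat S$,

$$
\|S_l^z(t)-S_l^z\|\le2\|\hat S-S_l^z\|+|t|\,\|[H,\hat S]\|. \tag{S6}
$$

Take $w$ to be a large fixed constant. In (S1) only $W$ and $R$ can fail to commute with $S_l^z$. The choice $\hat S=\mathcal U^\dagger S^z_l\mathcal U$ then gives Eq. (2).

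For Eq. (3), put $\eta=l_c/l=u/(\gamma A)$. We may assume that $\eta$ is small, so that $u\ll\gamma$. We claim that every move in $W$ satisfies

$$
|\Delta(H_0+Z)|\ge c\gamma u^3 . \tag{S7}
$$

For types 1–3, we have $|\Delta M|\in\{3,4,6\}$. The set $\mathcal E$ contains all multiples of $1/3$, $1/4$ and $1/6$ in $[0,1/2]$. Thus $|\Delta H_0|\ge3\gamma$, whereas $\Delta Z=O(u^2)$.

For type 4, we have $\Delta H_0=0$. In case (a) of Lemma 2 the claim is immediate. In case (b), the zero $\Delta\chi/(2\Delta P)$ of the numerator is either negative or in $\mathcal E$. Hence $|A\Delta P-\Delta\chi/2|\ge2\gamma$, which proves (S7).

Let $W_l$ be the part of $W$ that flips spin $l$. Define $G'$ like $\Gamma(W_l)$, with $H_0+Z$ in place of $H_0$. By (S7), $\|G'\|\le C\eta$. It is supported near $l$, so it commutes with $H_{\rm out}$.

Rotating with $G'$ removes $W_l$, up to an error of norm $C\eta u^4/A$. The term $R$ obeys the same bound, and everything else commutes with $S_l^z$. Thus $\hat S=\mathcal U^\dagger e^{-G'}S_l^ze^{G'}\mathcal U$ satisfies

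$$
\|\hat S-S_l^z\|\le C\eta,\qquad\|[H,\hat S]\|\le C\eta/\tau .
$$

Equation (S6) gives Eq. (3). ∎

### Moving defects: proof of Theorem 2

Choose $w=Cn$, so that all particles lie well inside $\Lambda$. This is allowed because $n\le\sqrt F$ and $F\ge F_0$. On the states (4), $H_{\rm out}$ sees only empty sites and acts as a common constant.

*Available moves.* For $A\le1/10$, moves of types 1–3 have $|\Delta H_0|\ge\min(3A,1-6A)$ and are absent from $W$.

For $|A-1/3|\le1/100$, the condition $|\Delta H_0|<A/2$ forces $\Delta M+3\Delta K=0$. Type 3 cannot satisfy this. Type 2 would need $\Delta K=2$, which is impossible. Type 1 needs $x=1$, hence a word $10101$ or $01110$. The wall states contain neither, since they have no consecutive gaps $(1,1)$ or $(0,0)$.

It remains to examine type 4.

- The move $\bar\alpha$ and its reverse need gaps $(0,0)$, which neither family contains.
- The move $\alpha$ and its reverse need gaps $(3,0)$ or $(0,3)$. The defect has none. In the wall they occur only within $(1,3,0,1)$ or $(1,0,3,1)$, where $\nu_1\ne\nu_1'$.
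- The move $\beta$ and its reverse need gaps $(2,1,0)$ or $(0,1,2)$. Each occurs once, at the defect or wall, and they lead to $|k\pm1\rangle$.

Consequently, for $|k|\le n$,

$$
W|k\rangle=g_k|k+1\rangle+g_{k-1}|k-1\rangle .
$$

*Coefficients.* Label the block of $\beta$ by the sites $0,\dots,7$. The move replaces the particles $\{0,3,5,6\}$ by $\{1,2,4,7\}$. The other particles are at

$$
\begin{aligned}
\text{defect:}&\quad\dots,-9,-8,-5,-4,-1\ \text{ and }\ 8,11,12,15,16,\dots\\
\text{wall:}&\quad\dots,-10,-6,-5,-3\ \text{ and }\ 10,12,13,17,\dots
\end{aligned}
$$

Both sets are symmetric under $j\mapsto7-j$, so Lemma 2(c) applies when $p_0$ is large enough.

For the defect, $\nu_1=1$ and $\nu_2=\nu_3=0$. Then $\Delta Z=12A/F_c^3+O(u^5)$, and $\beta$ lowers $k$. For the wall, $\nu_1=\nu_2=0$. Then $\Delta Z=(1-3A)/F_c^3+O(u^5)$, and $\beta$ raises $k$. Together with (S2), these are the values of $g$ and $\delta$ in the main text, with $F_c$ in place of $F$.

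Let $E_k$ be the value of $H_0+Z+Z_4+H_{\rm out}$ on $|k\rangle$. Since $F_c=F[1+O(nAu)]$,

$$
|g_k-g|\le Cnu^5/A,\qquad|E_k-E_0-k\delta|\le Cnu^5/A+Cn^2Au|\delta| .
$$

The hypothesis $n\le8\xi$ gives $n|\delta|\le32|g|\le Cu^4/A$. The last term is therefore also at most $Cnu^5/A$.

*Dynamics.* On the infinite lattice, solve

$$
i\dot\psi_k=g(\psi_{k+1}+\psi_{k-1})+(E_0+k\delta)\psi_k,
$$

starting from $k=0$. The standard solution [18], obtained by Fourier transformation, has $|\psi_k|=|\mathcal J_k(x)|$.

In our time interval $|x|\le2|gt|\le n/4$. The inequality $|\mathcal J_k(x)|\le(|x|/2)^{|k|}/|k|!$ gives $|\psi_k|\le e^{-n}$ for $|k|=n,n+1$. The vector $\psi=\sum_{|k|\le n}\psi_k|k\rangle$ thus obeys

$$
\|(i\partial_t-\mathcal UH\mathcal U^\dagger)\psi\|\le Cnu^5/A+C|g|e^{-n}.
$$

Integrate over $|t|\le n/(8|g|)\le CnA/u^4$. By Duhamel's formula the error is at most $C(n^2u+ne^{-n})$. Undoing $\mathcal U$ adds at most $Cnu$, which proves Eq. (5). ∎

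### Signals: proof of the Corollary

Take $n=8d$. For the defect, let $B$ flip the spins $l-1,\dots,l+2$, which restores the perfect density wave. For the wall, let $B$ flip spin $l$, which replaces the central gaps $(2,2)$ by $(5)$.

The enumeration above shows that $WB|0\rangle=0$ in both cases. By Lemma 1 and Duhamel's formula, $B|0\rangle$ stays within $Cn^2u$ of itself, up to a phase, for $|t|\le d/|g|$.

Let $\Pi$ project onto the configuration of $|0\rangle$ on the sites $l+d,\dots,l+60d$. Then $\Pi B|0\rangle=B|0\rangle$. For $d/4<k\le n$ we have $\Pi|k\rangle=0$, because site $l+4k$ (defect) or $l+7k$ (wall) is occupied in $|k\rangle$ and empty in $|0\rangle$.

Since $d\le\xi$, there is a time $t\le\pi d/(4|g|)\le40\,d\,\tau$ with $|x|=d$. The distribution $\mathcal J_k(d)^2$ is symmetric in $k$, with second moment $d^2/2$ and fourth moment $3d^4/8+d^2/2$. For $d\ge2$, the Paley–Zygmund inequality applied to $k^2$ gives

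$$
\sum_{k>d/4}\mathcal J_k(d)^2\ge\frac12\cdot\frac{(7/8)^2}{3/2+2/d^2}>\frac16 .
$$

Choose $d_0$ large and $c$ small, so that the errors are negligible. Equation (5) then yields

$$
\langle0|B^\dagger\Pi(t)B|0\rangle-\langle0|\Pi(t)|0\rangle\ge\tfrac1{10}.
$$

The left side is at most $\|[\Pi(t),B]\|$. ∎
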